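\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\s}{\vspace{0.2cm}}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{rema}{\bf Remark}

\begin{document}

\title[The existence problem for large automorphism groups]{The complexity of the existence problem for \\ large automorphism groups of compact Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann surfaces, Group actions, Hurwitz groups, NP-hardness}
\subjclass[2020]{14H37, 30F10, 20H10, 68Q17}

\begin{abstract}
The largest order $N(g)$ of a group of automorphisms of a compact Riemann surface of genus $g \geqslant 2$ lies between the Accola--Maclachlan bound $8(g+1)$ and the Hurwitz bound $84(g-1)$. We prove that it is NP-hard, under randomized reductions, to distinguish the genera with $N(g)=84(g-1)$ from those with $N(g)<(8+\varepsilon)(g-1)$. Hence, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the ratio $21/2$ between the classical bounds cannot be lowered by any bounds computable in polynomial time. We also prove, by a deterministic reduction, that recognizing the Hurwitz genera is NP-hard, even if the factorization of $g-1$ is given. The same holds for every signature of genus zero with at most three even periods.
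\end{abstract}
\maketitle

\section{Introduction and statement of the results}

A problem going back to Hurwitz asks which orders are possible for a group of automorphisms of a compact Riemann surface of a given genus $g \geqslant 2$. If $N(g)$ denotes the largest such order, then
$$8(g+1) \leqslant N(g) \leqslant 84(g-1).$$
The upper bound is due to Hurwitz \cite{Hur} and the lower bound to Accola \cite{Accola} and Maclachlan \cite{Mac}. Both are attained infinitely often; see \cite{Accola, McB1, Mac}. The integers attaining the upper bound are the {\it Hurwitz genera} $3, 7, 14, 17, 118, \ldots$; we refer to \cite{Conder} for a survey, and to \cite[Section 2]{Farb} for problems about $N(g)$. More generally, one would like to know in which genera there is a {\it large} group of prescribed size, that is, a group of order $\lambda(g-1)$ for a given $\lambda>4$.

\s

When $g-1$ is prime the answers are simple. Belolipetsky and Jones \cite{BJ} settled the range $\lambda>6$ for large primes. Izquierdo and Reyes-Carocca \cite{IR} then proved that, for such $g \geqslant 8$, a group of order $5(g-1)$ exists exactly when $g \equiv 2 \bmod 5$, and one of order $6(g-1)$ exactly when $g \equiv 2 \bmod 3$. Further classifications, with $g-1$ a prime or the square of a prime, are given in \cite{CR, CST, IJR}.

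For unrestricted $g$ there are statistical results. Larsen \cite{Larsen} showed that the Hurwitz genera are about as frequent as the cubes. Young \cite{Young} proved that the orders of the finite quotients of a triangle group have density zero, and Conder, Verret and Young \cite{CVY} computed this density for all finitely generated groups.

\s

In this article we ask whether there are existence criteria valid for every $g$. A criterion like those above can be tested in time polynomial in the number of digits of $g$, once $g-1$ has been factorized. We prove that, unless $\mathrm{P}=\mathrm{NP}$, no criterion of this efficiency describes the Hurwitz genera. Assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$, we also determine the best constant factor within which $N(g)$ can be estimated efficiently.

We say that a signature {\it occurs in genus $g$} if some group acts with this signature on some compact Riemann surface of genus $g$. A signature $(h; m_1, \ldots, m_l)$ will be called {\it sparse} if $h=0$ and at most three of the periods $m_i$ are even. An {\it instance} is an instance of the NP-complete problem of exact cover by triples; see Subsection \ref{cover}. Integers are written in binary.

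\begin{theo} \label{t1}
Let $\Sigma$ be a finite set of sparse signatures and let $\sigma \in \Sigma$. There is a deterministic polynomial-time algorithm which assigns to each instance $I$ an integer $g \geqslant 2$, together with the prime factorization of $g-1$, in such a way that:
\begin{enumerate}
\item[(1)] if $I$ has an exact cover then $\sigma$ occurs in genus $g$, and
\item[(2)] if $I$ has no exact cover then no member of $\Sigma$ occurs in genus $g$.
\end{enumerate}
In particular, it is NP-hard to decide whether $\sigma$ occurs in a given genus, and it is NP-hard to decide whether a given integer is a Hurwitz genus.
\end{theo}

Our main result says that even the two classical extremes are hard to tell apart.

\begin{theo} \label{t2}
Let $\varepsilon>0$. There is a randomized polynomial-time algorithm which assigns to each instance $I$ an integer $g \geqslant 2$ in such a way that, with probability at least $2/3$:
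\begin{enumerate}
\item[(1)] if $I$ has an exact cover then $N(g)=84(g-1)$, and
\item[(2)] if $I$ has no exact cover then $N(g)<(8+\varepsilon)(g-1)$.
\end{enumerate}
\end{theo}

\begin{rema} \mbox{}
\begin{enumerate}
\item All triangle signatures are sparse, and so is $(0;2,2,3,3)$. Thus Theorem \ref{t1} applies to every signature in the two theorems of \cite{IR}, and to the genera of the orientably regular maps of any fixed hyperbolic type.

\s

\item A signature is sparse exactly when its Fuchsian group has no infinite cyclic or infinite dihedral quotient. By \cite[Theorem A]{CVY}, the genera in which a sparse signature occurs have density zero. Every other signature occurs in all the genera of an arithmetic progression.

\s

\item Hardness results for epimorphisms onto finite groups were obtained in \cite{ESW, KS}. There the source group is part of the input. Here the Fuchsian group is fixed, the input is a single integer, and all finite groups of the relevant order have to be considered. For this reason our proofs use the classification of the finite simple groups.

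\s

\item The groups $\mathrm{PSL}_2(p)$ and abelian unbranched coverings are Macbeath's two sources of Hurwitz surfaces \cite{McB1, McB2}; see also \cite{Larsen}. Primes dividing the group order exactly once are used as an obstruction in \cite{BJ, CVY, Young}. We combine these ideas as follows. The elements of an instance become primes dividing $g-1$ exactly once, and its triples become groups $\mathrm{PSL}_2(p)$. The remaining primes of these groups are given exponents high enough to be absorbed by an abelian covering.
\end{enumerate}
\end{rema}

The two theorems have the following consequences for the orders of the groups.

\begin{coro} \label{c1} \mbox{}
\begin{enumerate}
\item[(1)] Fix a real number $\lambda$. The inequality $N(g) \geqslant \lambda(g-1)$ always holds if $\lambda \leqslant 8$ and never holds if $\lambda>84$. For every other $\lambda$, deciding it is NP-hard under randomized reductions. For $12<\lambda \leqslant 84$ the reduction can be taken deterministic.
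\item[(2)] Assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$. The least $\rho$ for which some function $a(g)$, computable in polynomial time, satisfies $a(g) \leqslant N(g) \leqslant \rho\, a(g)$ for all $g \geqslant 2$ is $\rho=21/2$.
\item[(3)] Fix $\lambda>4$ such that $4/(\lambda-4)$ is not an integer and a group of order $\lambda(g-1)$ acts in at least one genus $g \geqslant 2$. It is NP-hard to decide whether a group of order $\lambda(g-1)$ acts in a given genus $g$.
\end{enumerate}
\end{coro}

Section \ref{preli} collects the known results that we need. The proofs occupy Sections \ref{p1}, \ref{p2} and \ref{p3}.

\section{Preliminaries} \label{preli}

\subsection{Fuchsian groups and group actions} \label{fuchs}
By a {\it signature} we mean the signature $\sigma=(h; m_1, \ldots, m_l)$ of a cocompact Fuchsian group $\Gamma$ acting on the upper half-plane $\mathbb{H}$. The order of the periods is immaterial, and
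$$\mu(\sigma)=2h-2+\sum_{i=1}^l\Big(1-\frac{1}{m_i}\Big)>0.$$
If $h=0$ then $\Gamma$ has {\it canonical generators} $x_1, \ldots, x_l$ with defining relations
$$x_1^{m_1}=\cdots=x_l^{m_l}=x_1\cdots x_l=1.$$
A finite group $G$ acts with signature $\sigma$ if and only if $G \cong \Gamma/\Pi$ for a torsion-free normal subgroup $\Pi$. The genus $g$ of the surface $\mathbb{H}/\Pi$ is given by the Riemann--Hurwitz formula
\begin{equation} \label{RH}
2g-2=\mu(\sigma)\,|G|.
\end{equation}
A subgroup of index $d$ in $\Pi$ uniformizes a surface of genus $1+d(g-1)$.

Each value of $\mu$ is taken by finitely many signatures. If $\mu(\sigma)<1/2$ then $h=0$ and $l \leqslant 4$. If $\mu(\sigma)<1/4$ then $l=3$ or $\sigma=(0;2,2,2,3)$, so $\sigma$ is sparse. A triangle signature not of the form $(0;2,3,m)$, with largest period $m_3$, has $\mu(\sigma) \geqslant 1/4-1/m_3$. Hence, for each $\varepsilon>0$, the signatures with $2/\mu(\sigma) \geqslant 8+\varepsilon$ are sparse, and all but finitely many of them have the form $(0;2,3,m)$.

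\subsection{Finite simple groups}
For a prime $p \geqslant 5$ we write $T_p=\mathrm{PSL}_2(p)$; this is a simple group of order $p(p^2-1)/2$. By the classification, a non-abelian finite simple group is alternating, of Lie type or sporadic, where we count the Tits group as sporadic. We shall use the following facts.

\begin{enumerate}
\item[(S1)] Let $T$ be simple of Lie type in characteristic $r$, with Sylow $r$-subgroups of order $r^a$. Every other prime divisor of $|T|$ divides $r^e-1$ for some $1 \leqslant e \leqslant 2a$. If $r \geqslant 5$ then $|T_r|$ divides $|T|$, and the Sylow $r$-subgroups are cyclic only when $T \cong T_r$. See \cite[Chapters 2 and 3]{GLS}.
\item[(S2)] Each proper subgroup of $T_p$ is metabelian or isomorphic to $S_4$ or $A_5$. The order of each element of $T_p$ divides $p$, $(p-1)/2$ or $(p+1)/2$. See \cite[II.8]{Hup}.
\item[(S3)] Any three elements of $\mathbb{F}_p$ are the traces of $A$, $B$ and $AB$ for some $A,B \in \mathrm{SL}_2(p)$; see \cite[Theorem 1]{McB2}. Matrices in $\mathrm{SL}_2(p)$ with the same trace, different from $\pm 2$, are conjugate. Hence each such matrix is a product of two matrices with arbitrarily prescribed traces.
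\end{enumerate}

\subsection{Primes in arithmetic progressions} \label{primes}
Let $\pi(X;d,a)$ be the number of primes $p \leqslant X$ with $p \equiv a \bmod d$, where $a$ is coprime to $d$. Alford, Granville and Pomerance \cite[Theorem 2.1]{AGP} proved the following. For every sufficiently large $X$ there is a set $\mathcal{E}(X)$ of integers in $(\log X, X^{1/3}]$, of cardinality bounded independently of $X$, such that
\begin{equation} \label{agp}
\pi(X;d,a) \geqslant \frac{X}{2\varphi(d)\log X}
\end{equation}
whenever $d \leqslant X^{1/3}$ is divisible by no member of $\mathcal{E}(X)$. In the other direction, the Brun--Titchmarsh inequality \cite{MV} gives
\begin{equation} \label{bt}
\pi(X;d,a) \leqslant \frac{6X}{\varphi(d)\log X} \quad \mbox{ for all } d \leqslant X^{2/3}.
\end{equation}

\subsection{Exact covers} \label{cover}
An {\it instance} $I$ consists of a non-empty finite set $U$ and distinct three-element subsets $U_1, \ldots, U_t$ of $U$. An {\it exact cover} is a partition of $U$ into some of the $U_j$. Deciding whether one exists is NP-complete \cite[Problem SP2]{GJ}. As usual, BPP is the class of problems solvable by a randomized polynomial-time algorithm with probability of error at most $1/3$. Primality can be tested in polynomial time \cite{AKS}.

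\s

{\bf Notation.} We write $C_n$ for the cyclic group of order $n$, and $\Omega(n)$ for the number of prime factors of $n$ counted with multiplicity. A positive integer is {\it $E$-full} if each of its prime factors appears with exponent at least $E$. The constants implied by $O$, $\ll$ and $\gg$ depend only on $\Sigma$ and $\sigma$.

\section{Proof of Theorem \ref{t1}} \label{p1}

Let $\Gamma$ be a Fuchsian group of signature $\sigma=(0;m_1, \ldots, m_l)$ and set $M_0=28\,m_1\cdots m_l$. We begin by constructing actions.

\s
{\bf Claim 1.} For every sufficiently large prime $p \equiv -1 \bmod M_0$ there is an epimorphism $\theta_p : \Gamma \to T_p$ with torsion-free kernel.
\s

Let $\zeta=\exp(2\pi i/M_0)$ and choose a ring homomorphism $\mathbb{Z}[\zeta] \to \mathbb{F}_{p^2}$. If $m \geqslant 2$ and $2m$ divides $M_0$, then the image $t_m$ of $2\cos(\pi/m)$ lies in $\mathbb{F}_p \setminus \{\pm 2\}$. A matrix of trace $\pm t_m$ has order $m$ in $T_p$.

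Suppose first that $l=3$. Then $x_1$ and $x_2$ lift to elements of $\mathrm{SL}_2(\mathbb{R})$ of traces $2\cos(\pi/m_1)$ and $2\cos(\pi/m_2)$ whose product has trace $-2\cos(\pi/m_3)$. By (S3) there are $A,B \in \mathrm{SL}_2(p)$ such that $A$, $B$ and $AB$ have traces $t_{m_1}$, $t_{m_2}$ and $-t_{m_3}$. They define a homomorphism $\theta_p$ with torsion-free kernel.

As $\Gamma$ contains a non-abelian free group, it has a hyperbolic element of the form
$$w=[[u_1,u_2],[u_3,u_4]]^{30}.$$
The trace of a word in two matrices of determinant one is an integer polynomial in their traces and the trace of their product. Hence $\mathrm{tr}(\theta_p(w))^2-4$ is the image of the non-zero element $\mathrm{tr}(w)^2-4$ of $\mathbb{Z}[\zeta]$, and $\theta_p(w) \neq 1$ for large $p$. By (S2), words of this form are trivial in every proper subgroup of $T_p$. Thus $\theta_p$ is surjective.

If $l \geqslant 4$ then some period is odd, so we may assume $m_1 \geqslant 3$. The same argument for the signature $(0;m_1,m_2,7)$ gives matrices $A,B$ generating $T_p$, with $AB$ of trace $-t_7$. By repeated use of (S3), $(AB)^{-1}$ is a product of matrices of traces $t_{m_3}, \ldots, t_{m_l}$. Claim 1 follows.

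\s
{\bf Claim 2.} There are integers $g_0, E \geqslant 2$ with the following property. If $f$ is $E$-full and $p_1, \ldots, p_s$ are distinct sufficiently large primes congruent to $-1$ modulo $M_0$, then $\sigma$ occurs in genus
$$1+(g_0-1)\,f\,|T_{p_1}|\cdots|T_{p_s}|.$$

Fix two distinct primes $a_1,a_2$ as in Claim 1. Let $\Pi=\ker\theta_{a_1}\cap\ker\theta_{a_2}$, and consider the rational representation $V=H_1(\Pi,\mathbb{Q})$ of $\Gamma/\Pi$. It has no non-zero invariant vector, because $\mathbb{H}/\Gamma$ has genus zero.

The stabilizer in $T_{a_i}$ of a point of the projective line has order $a_i(a_i-1)/2$, which is coprime to $M_0$. Its preimage in $\Gamma$ is therefore torsion-free. This preimage has non-zero first rational homology, so it fixes a non-zero vector of $V$. The permutation representation on the projective line is $\mathbb{Q}\oplus V_i$, with $V_i$ irreducible of dimension $a_i$. By Frobenius reciprocity, $V_1\oplus V_2$ is a quotient of $V$.

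The image of $\Pi$ in $V_1 \oplus V_2$ is a $\Gamma$-invariant lattice $\Lambda$. Set $\Lambda_i=\Lambda\cap V_i$ and let $\Pi_0 \leqslant \Pi$ be the preimage of $\Lambda_1\oplus\Lambda_2$. It is normal of finite index in $\Gamma$. Let $g_0$ be the genus of $\mathbb{H}/\Pi_0$ and set $E=a_1a_2$.

Every integer not less than $E$ is a non-negative integer combination of $a_1$ and $a_2$. Hence $f=f_1^{a_1}f_2^{a_2}$ for some positive integers $f_1,f_2$. Consider the homomorphism
$$\Pi_0 \longrightarrow (\Lambda_1/f_1\Lambda_1\oplus\Lambda_2/f_2\Lambda_2)\times T_{p_1}\times\cdots\times T_{p_s}.$$
If no $p_j$ divides $[\Gamma:\Pi_0]$, then $\Pi_0$ maps onto each of the $s+1$ factors. No two of them have a composition factor in common, so the homomorphism is surjective. Its kernel is torsion-free and normal in $\Gamma$, and Claim 2 follows.

\s
{\bf Coding an instance by primes.} Let $M$ be a common multiple of $3M_0$, of $g_0-1$ and of all the periods of the members of $\Sigma$. Fix distinct primes $w_1,w_2$ not dividing $M$ and set $W_0=Mw_1w_2$. Given an instance $I$, let $k=\max\{|U|,t,k_0\}$, where $k_0$ is a sufficiently large constant. Let $L \geqslant k^2$ be an integer, to be specified later, and set
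$$Y=L^5, \qquad z=L^{20}, \qquad X=z^{10}.$$

A residue modulo a prime $q$ will be called {\it short} if it is zero or has multiplicative order at most $L$. There are at most $L^2$ short residues. The role of this notion is the following consequence of (S1).

\begin{enumerate}
\item[$(*)$] If $T$ is simple of Lie type in characteristic $r$, if $|T| \leqslant 2^{L/2}$ and if $q$ divides $|T|$, then $r$ is short modulo $q$.
\end{enumerate}

By the prime number theorem for the fixed modulus $W_0$, there are $\gg z/\log z$ primes $q$ with
\begin{equation} \label{q}
z<q \leqslant 2z, \qquad q \equiv -1 \bmod Mw_2, \qquad q \equiv 1 \bmod w_1.
\end{equation}
We call such a prime {\it regular} if none of the residues $x$ $(2 \leqslant x \leqslant Y)$ and $x/2$ $(3 \leqslant x \leqslant Y)$ is short modulo $q$. If $q$ is not regular then it divides one of at most $2YL$ positive integers $x^e-1$ or $x^e-2^e$, each smaller than $z^L$. So at most $2L^7$ of the primes \eqref{q} are not regular. We call $q$ {\it exceptional} if it divides a member of $\mathcal{E}(X)$. Only $O(1)$ of the primes \eqref{q} are exceptional.

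Choose distinct regular primes $q_i$, for $i \in U$. Let $Q_j=\prod_{i \in U_j}q_i$, and let $\mathcal{P}_j$ be the set of primes $p \leqslant X$ with
\begin{equation} \label{p}
p \equiv -1 \bmod M, \qquad p \equiv 2 \bmod w_1w_2, \qquad p \equiv 1 \bmod Q_j.
\end{equation}
A {\it coding} of $I$ consists of the $q_i$, which we call its {\it marked primes}, and a prime $p_j \in \mathcal{P}_j$ for each $j$. Note that $p_j>z$. We say that $p \in \mathcal{P}_j$ is {\it good} if:
\begin{enumerate}
\item[(a)] no prime factor of $(p^2-1)/Q_j$ is short modulo any $q_i$, and
\item[(b)] $p$ is not short modulo any $q_i$ with $i \notin U_j$.
\end{enumerate}
The coding is {\it faithful} if every $p_j$ is good.

\s
{\bf Claim 3.} Assume that no $q_i$ is exceptional, and set $W=W_0Q_j$. Then
$$|\mathcal{P}_j| \geqslant \frac{X}{2\varphi(W)\log X},$$
and the proportion of the members of $\mathcal{P}_j$ which are not good is $O(L^{-2})$.
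\s

We have $W \leqslant 8W_0z^3 \leqslant X^{1/3}$. The members of $\mathcal{E}(X)$ exceed $W_0$ and are coprime to $Q_j$, so none divides $W$. The first assertion follows from \eqref{agp}.

Set $Z=X/W \geqslant X^{2/3}$. We count all the integers $1 \leqslant x \leqslant X$, prime or not, which satisfy \eqref{p} and violate (a) or (b) for a fixed $i$. As $x$ runs through the progression \eqref{p}, the integers
$$x_-=(x-1)/Q_j \quad \mbox{ and } \quad x_+=x+1$$
run through progressions with differences $W_0$ and $W$, and $x_+$ is coprime to $Q_j$. Hence, for $d \leqslant Z$, the integer $x_-$ lies in a given class modulo $d$ for $O(Z/d)$ values of $x$. The same holds for $x_+$ if $d$ is coprime to $Q_j$. We also note that
\begin{equation} \label{sum}
\sum \frac{1}{u} \leqslant L^2\Big(\frac{1}{Y}+\frac{1+\log X}{z}\Big) \ll L^{-3}
\end{equation}
when $u$ runs through the integers of $(Y,X]$ in at most $L^2$ given classes modulo $q_i$.

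Condition (b) fails for $O(L^2Z/z)$ values of $x$. If (a) fails, then $x_-$ or $x_+$ equals $rs$, where $r$ is a prime which is short modulo $q_i$. There are three cases.

\begin{enumerate}
\item Suppose $r \leqslant 2\sqrt{X}$. As $q_i$ is regular, $r>Y$. Summing over $r$ and using \eqref{sum}, we obtain $O(Z/L^3)$ values of $x$.

\item Suppose $r>2\sqrt{X}$, $x_+=rs$ and $i \in U_j$. Then $rs \equiv 2 \bmod q_i$, so $s/2$ is short. Moreover $4$ divides $s$, because it divides $x+1$. By regularity, $Y<s \leqslant \sqrt{X}$. Summing over $s$ and using \eqref{sum}, we again obtain $O(Z/L^3)$ values.

\item Suppose $r>2\sqrt{X}$, and either $x_-=rs$, or $x_+=rs$ with $i \notin U_j$. For each $s \leqslant \sqrt{X}$, the integer $rs$ lies in one of $L^2$ classes modulo $sq_i$. This modulus is at most $Z$, and it is coprime to $Q_j$ in the case of $x_+$. Summing over $s$, we obtain $O(L^2Z\log X/z)$ values.
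\end{enumerate}

Summing over $i$, we find that $O(kZ/L^3)$ members of $\mathcal{P}_j$ are not good. Since $|\mathcal{P}_j| \gg Z/\log L$ and $k \leqslant \sqrt{L}$, Claim 3 follows.

\s

The {\it number} of a coding is the integer
\begin{equation} \label{n}
n=\Big(\prod_{i \in U}q_i\Big)\Big(\prod_{j=1}^t R_j\Big)^{E+1}, \quad \mbox{ where } R_j=|T_{p_j}|/Q_j.
\end{equation}
It is coprime to $w_1w_2$, by \eqref{p}, and it satisfies
$$n \leqslant H:=z^{(30E+32)k}.$$
If the coding is faithful then it has the following further properties.
\begin{enumerate}
\item[(F1)] Each $q_i$ divides $n$ exactly once.
\item[(F2)] A prime factor of $Mn$ which is short modulo $q_i$ is either a marked prime or a prime $p_j$ with $i \in U_j$.
\item[(F3)] If $\{U_j : j \in J\}$ is an exact cover, then the primes $p_j$ with $j \in J$ are distinct, and $n=f\prod_{j \in J}|T_{p_j}|$ for an $E$-full integer $f$.
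\end{enumerate}
Indeed, (F1) and (F2) follow from (a) and (b), because zero is short and the prime factors of $M$ are at most $Y$. In (F3) the primes are distinct by (b), and $f=(\prod_j R_j)^E\prod_{j \notin J}R_j$.

\s
{\bf Claim 4.} Consider a faithful coding of $I$ with number $n$. Let $G$ be a group of order at most $2^{L/2}$ acting with a signature in $\Sigma$ or of the form $(0;2,3,m)$. Assume that, for each $i \in U$:
\begin{enumerate}
\item[(i)] $q_i$ divides $|G|$ exactly once,
\item[(ii)] $T_{q_i}$ is not a composition factor of $G$, and
\item[(iii)] each composition factor of Lie type whose order is divisible by $q_i$ has characteristic dividing $Mn$.
\end{enumerate}
Then $I$ has an exact cover.
\s

Write $q=q_i$ and let $T$ be the unique composition factor of $G$ of order divisible by $q$.

Suppose that $T$ is abelian. Then some quotient of $G$ has a normal Sylow subgroup of order $q$. By the Schur--Zassenhaus theorem, $G$ maps onto a group $C_q\rtimes C_d$ with $C_d$ acting faithfully. Now $G$ is generated by elements of order dividing $M$. So $d \neq 1$ and $d$ divides $\gcd(M,q-1)=2$; that is, the quotient is dihedral of order $2q$. In it, each of these generators becomes trivial or a reflection, and those of odd order become trivial.

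For a signature in $\Sigma$, the number of canonical generators sent to reflections is even and at most three. If there are two, then their images coincide, by the relation $x_1\cdots x_l=1$. For the signature $(0;2,3,m)$, the group is generated by $x_1$ and $x_2$, and $x_2$ becomes trivial. In both cases the image has order at most two, which is a contradiction.

Thus $T$ is non-abelian. As $q>z$ and $|T| \leqslant 2^{L/2}$, it is neither sporadic nor alternating. So it is of Lie type, and its characteristic $r$ divides $Mn$ and is short modulo $q$, by (iii) and $(*)$. If $r$ were marked, then (i) and (S1) would give $T \cong T_r$, contrary to (ii). By (F2), $r=p_j$ for some $j$ with $i \in U_j$.

By (S1), $Q_j$ divides $|T|$. By $(*)$ and (b), no other marked prime does. Therefore the marked primes dividing $|T|$ are exactly those indexed by $U_j$. Each marked prime divides the order of exactly one factor of a composition series, so the triples obtained in this way partition $U$. Claim 4 follows.

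\s
{\bf The algorithm.} Take $L=k^2$, so that $X=k^{400}$. List the regular primes and form $k$ disjoint batches of $|U|$ of them. For each batch and each $j$, search $\mathcal{P}_j$ exhaustively for a good prime. Some batch contains no exceptional prime, so by Claim 3 a faithful coding is found. Output
$$g=1+(g_0-1)n,$$
where $n$ is its number. All the primes involved are at most $X$, and $\log n \ll k\log k$. Hence $g$ and the factorization of $g-1$ are computed in time polynomial in $k$.

If $I$ has an exact cover then $\sigma$ occurs in genus $g$, by (F3) and Claim 2.

Conversely, let $G$ act in genus $g$ with a signature in $\Sigma$. Then $|G| \leqslant 84MH \leqslant 2^{L/2}$. By \eqref{RH} and (F1), each $q_i$ divides $|G|$ exactly once, and every prime factor of $|G|$ divides $Mn$. In particular $w_1$ does not divide $|G|$, whereas it divides $|T_{q_i}|$. So Claim 4 applies and $I$ has an exact cover. Theorem \ref{t1} is now proved.

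\section{Proof of Theorem \ref{t2}} \label{p2}

We keep the notation of Section \ref{p1}, with $\sigma=(0;2,3,7)$. Let $\Sigma$ consist of $\sigma$ and of the signatures $\tau$ with $2/\mu(\tau) \geqslant 8+\varepsilon$ which are not of the form $(0;2,3,m)$. By Subsection \ref{fuchs}, this is a finite set of sparse signatures.

The new difficulty is that $(0;2,3,m)$ must be excluded for all $m$ at once. For this signature a marked prime may divide $m-6$ instead of the order of the group, and $m$ may contribute primes not dividing $g-1$. We shall use many independent random codings of the same instance. If there is no exact cover, then $m$ is arithmetically related to each of them. On the other hand, $m$ will be shown to lie in a short list which is independent of one of them.

\s
{\bf The algorithm.} Set
$$c=k^4, \qquad K=k^6, \qquad L=2^{k^{20}}, \qquad y=L^{1/K}=2^{k^{14}}.$$
Choose $c$ codings of $I$ independently. In each, the tuple $(q_i)$ is uniformly distributed among the tuples of distinct regular non-exceptional primes, and then each $p_j$ is uniformly distributed in $\mathcal{P}_j$. Let $n_1, \ldots, n_c$ be their numbers, and output
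$$g=1+(g_0-1)\,n_1\cdots n_c.$$

This distribution can be sampled in polynomial time, up to an event whose probability is $o(1)$ as $k \to \infty$. Indeed, draw random integers subject to \eqref{q} or \eqref{p} until a prime appears. Each trial succeeds with probability $\gg 1/\log X \gg k^{-20}$, so we may give up after $k^{21}$ trials and output $2$. The probability that some marked prime drawn in this way is repeated, exceptional or not regular is $o(1)$.

We write
$$D=12(g-1) \quad \mbox{ and } \quad D_b=D/n_b \quad \mbox{ for } 1 \leqslant b \leqslant c.$$
Thus $D_b$ is independent of the $b$-th coding. Every group acting in genus $g$ has order at most $7D \leqslant H^{c+1} \leqslant 2^{L/2}$, and $\log H^{c+1} \ll k^{25}$.

\s
{\bf Claim 5.} A given prime $r$ divides $n_b$ with probability $O(k^{21}/\min\{r,z\})$.
\s

The probability that $r$ is marked is $O(k\log z/z)$. Now fix marked primes different from $r$. With $Z$ as in Claim 3, there are $O(Z/r+1)$ integers $x \leqslant X$ in the progression \eqref{p} such that $r$ divides $x^3-x$. As $|\mathcal{P}_j| \gg Z/\log X$ and $Z \geqslant z$, Claim 5 follows on summing over $j$.

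\s
{\bf Atoms and lists.} Let $d \leqslant H^{c+1}$ be a positive integer. A {\it $d$-atom} is a positive integer not exceeding $H^{c+1}$ which is of one of the following types:
\begin{enumerate}
\item[(A1)] $1$, or a power of a prime dividing $d$;
\item[(A2)] the order of a simple group which is alternating, sporadic, or of Lie type in a characteristic dividing $d$;
\item[(A3)] $|T_\ell|$ for a prime $\ell \geqslant 5$ such that $(\ell^2-1)/2$ divides $d$.
\end{enumerate}
Let $\mathcal{A}(d)$ be the set of integers $A>6H^4$ obtained by dividing a product of at most $2K$ $d$-atoms by a divisor of $d$. The {\it list} $\mathcal{L}(d)$ consists of the integers $x \geqslant 7$ such that
\begin{equation} \label{list}
x-\beta=Bv \quad \mbox{ and } \quad A \mbox{ divides } f\,(x-\alpha)
\end{equation}
for some $(\alpha,\beta) \in \{(0,6),(-1,1)\}$, some $A \in \mathcal{A}(d)$, some divisor $B$ of $d$ and some positive integers $f,v \leqslant H$.

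\s
{\bf Claim 6.} If $\Omega(d) \leqslant K$ then $|\mathcal{L}(d)| \leqslant 2^{3K^2}$.
\s

There are $O(Kk^{50})$ atoms of types (A1) and (A2), since the rank and the field degree of a group in (A2) are $O(k^{25})$. As $d$ has at most $2^K$ divisors, there are at most $2^{K+1}$ atoms altogether. The number of choices for $(\alpha,\beta,A,B)$ is thus at most
$$2\cdot(2^{K+1})^{2K}\cdot 2^K\cdot 2^K \leqslant 2^{3K^2}.$$

It remains to see that each choice determines $x$. Let $(x,f,v)$ and $(x',f',v')$ both satisfy \eqref{list}, and set $e=\gcd(A,B)$. Then $e$ divides $f(x-\alpha)-fBv=f(\beta-\alpha)$, so $e \leqslant 6H$ and $A/e>H^3$. Also $A$ divides $ff'(x-x')=ff'B(v-v')$, so $A/e$ divides $ff'(v-v')$. The last integer has absolute value less than $H^3$. Hence $v=v'$, and Claim 6 follows.

\s

For $x \geqslant 7$ we define
$$\Psi(x)=(x-6)\prod_{\ell \mid x,\ \ell \text{ prime}}(\ell^3-\ell),$$
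so that $0<\Psi(x) \leqslant x^4$.

\s
{\bf Claim 7.} With probability $1-o(1)$ the following hold for every $b$.
\begin{enumerate}
\item[(R1)] The $b$-th coding is faithful.
\item[(R2)] No prime factor of $D_b$ is short modulo a marked prime of the $b$-th coding.
\item[(R3)] $\Omega(D) \leqslant K$.
\item[(R4)] No prime factor $r \geqslant y$ of $n_b$ divides $\Psi(x)$ for any $x \in \mathcal{L}(D_b)$.
\end{enumerate}
\s

By Claim 3, (R1) fails with probability $O(ckL^{-2})$.

For (R2), fix all the codings but the $b$-th. The integer $D_b$ has $O(k^{25})$ prime factors $r$, each at most $X$. For each of them, $r\prod_{e \leqslant L}(r^e-1) \leqslant X^{L^2}$ has at most $10L^2$ prime factors exceeding $z$. By Claim 5, (R2) fails for some $b$ with probability $O(ck^{46}L^2/z)$.

For (R3), we use that every positive integer $u \leqslant X^2$ satisfies
$$\Omega(u) \leqslant 12+12\cdot\#\{d \leqslant X^{1/3} : d \mbox{ is a prime power dividing } u\}.$$
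Indeed, $u$ has fewer than $12$ prime factors exceeding $X^{1/6}$, while every other prime has a power in $(X^{1/6},X^{1/3}]$. Fix the marked primes and take $u=p_j^2-1$. At most nine prime powers $d \leqslant X^{1/3}$ are not coprime to $Q_j$. For any other $d$, the condition that $d$ divides $u$ confines $p_j$ to at most four classes modulo $d'=\mathrm{lcm}(d,W)$. Here $d' \leqslant X^{2/3}$ and $\varphi(d') \gg d\,\varphi(W)$. By \eqref{bt} and Claim 3, this condition has probability $O(1/d)$. So the expectation of $\Omega(p_j^2-1)$ is $O(\log\log X)=O(\log k)$, and that of $\Omega(D)$ is $O(k^5\log k)$. Markov's inequality gives (R3).

For (R4), fix all the codings but the $b$-th. In view of (R3) we may assume $\Omega(D_b) \leqslant K$. Each $x \in \mathcal{L}(D_b)$ is at most $D_bH+6$, so $\Psi(x)$ has $O(k^{25})$ prime factors. By Claims 5 and 6, the probability of failure for some $b$ is
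$$O\big(c\,k^{46}\,2^{3k^{12}-k^{14}}\big)=o(1).$$
Claim 7 follows.

\s

As $k \geqslant k_0$, the algorithm produces codings satisfying (R1)--(R4) with probability at least $2/3$. We assume these properties for the rest of the section. By (R2), a marked prime or a prime $p_j$ of the $b$-th coding does not divide $D_b$. In particular, every marked prime divides $D$ exactly once. Note also that $D$ is coprime to $w_1w_2$.

If $I$ has an exact cover, we apply (F3) to each coding. Claim 2 then shows that $(0;2,3,7)$ occurs in genus $g$, which is statement (1).

\s

Suppose now that $I$ has no exact cover and that a group $G$ of order at least $(8+\varepsilon)(g-1)$ acts in genus $g$. We derive a contradiction for each possible signature.

\s
{\bf Signatures in $\Sigma$.} By \eqref{RH}, every prime factor of $|G|$ divides $MD=Mn_1D_1$, and every marked prime divides $|G|$ exactly once. So conditions (i) and (ii) of Claim 4 hold for the first coding, as in Section \ref{p1}. Condition (iii) follows from $(*)$ and (R2). Hence $I$ has an exact cover, which is a contradiction.

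\s
{\bf Signatures $(0;2,3,m)$.} Let $x_1,x_2,x_3$ now denote the images in $G$ of the canonical generators, and let $F=|G|/m$ be the index of $C=\langle x_3\rangle$. Formula \eqref{RH} reads
\begin{equation} \label{faces}
D=F\,(m-6).
\end{equation}
Fix a composition series of $G$. For each factor $T=G_s/G_{s+1}$, let $C_T$ be the image of $C\cap G_s$ in $T$, and let $f_T$ be its index in $T$. Then $C_T$ is cyclic, and
$$m=\prod_T|C_T|, \qquad F=\prod_T f_T.$$

{\bf Claim 8.} No composition factor is isomorphic to $T_q$ with $q$ marked. The order of each abelian composition factor divides $D$. If a composition factor $T$ is of Lie type in a characteristic $\ell$ not dividing $D$, then $T \cong T_\ell$, $\ell$ divides $m$, and $f_T=(\ell^2-1)/2$.
\s

Suppose $T \cong T_q$ with $q$ marked. Then $w_1w_2$ divides $|T|$ and is coprime to $f_T$, so it divides $|C_T|$. This contradicts (S2), because $w_1$ divides $q-1$ and $w_2$ divides $q+1$.

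Let $\ell$ be a prime not dividing $D$. Then $\ell \geqslant 5$, and $C$ contains a Sylow $\ell$-subgroup $P$ of $G$. Suppose that $G$ has a composition factor of order $\ell$. Then it has an abelian chief factor of order divisible by $\ell$. This chief factor is a section of the cyclic group $P$, so it has order $\ell$ and is centralized by $x_3$. The automorphisms induced on it by $x_1$ and $x_2$ are then inverse to each other, and their orders divide $2$ and $3$. Hence the chief factor is central.

An automorphism of $P$ of order prime to $\ell$ which is trivial on a section of order $\ell$ is the identity. So $P$ is central in its normalizer. By Burnside's transfer theorem \cite[IV.2.6]{Hup}, $G$ maps onto $P$. This is impossible, as $G$ is generated by $x_1$ and $x_2$.

Finally, let $T$ be of Lie type in characteristic $\ell$. As $\ell$ does not divide $f_T$, the cyclic group $C_T$ contains a Sylow $\ell$-subgroup of $T$. By (S1) and (S2), $T \cong T_\ell$ and $|C_T|=\ell$. Claim 8 follows.

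\s
{\bf Claim 9.} If $\ell \geqslant 5$ is prime and $(\ell^2-1)/2$ divides $D$, then $\ell<7H^5$.
\s

Suppose $\ell \geqslant 7H^5$. Both $\ell-1$ and $\ell+1$ divide $D$. By (R3), $\ell-1$ has a prime factor $r \geqslant H^{1/K} \geqslant y$, and $r$ divides some $n_b$. Write
$$\ell-1=Bv \quad \mbox{ and } \quad \ell+1=Au,$$
where $A$ and $B$ divide $D_b$, and $u$ and $v$ divide $n_b$. Then $A>6H^4$, and $A$ is a product of at most $K$ primes dividing $D_b$. So \eqref{list} holds with $(\alpha,\beta)=(-1,1)$ and $f=1$, and $\ell \in \mathcal{L}(D_b)$. But $r$ divides $\Psi(\ell)$, contrary to (R4). Claim 9 follows.

\s
{\bf Claim 10.} Each of the $c$ codings has a marked prime dividing $\Psi(m)$. In particular, $m \geqslant z^{c/4}$.
\s

Suppose that no marked prime of the $b$-th coding divides $\Psi(m)$, and let $q$ be one of them. We check the conditions of Claim 4. As $q$ does not divide $m(m-6)$, it divides $|G|=Dm/(m-6)$ exactly once. Condition (ii) holds by Claim 8.

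Let $T$ be a composition factor of Lie type in characteristic $r$ whose order is divisible by $q$. If $r$ did not divide $D$, then Claim 8 would show that $|T|$ divides $\Psi(m)$. So $r$ divides $D$. By $(*)$ and (R2) it does not divide $D_b$, and therefore it divides $n_b$. This is condition (iii). Hence $I$ has an exact cover, contrary to our assumption.

Thus $\Psi(m) \leqslant m^4$ has $c$ distinct prime factors exceeding $z$, and Claim 10 follows.

\s

We finish by placing $m$ in one of the lists. Write $|G|$ as the product of the orders of its composition factors, collecting the abelian factors of each order into a single prime power. By Claim 8, this expresses $|G|$ as a product of $D$-atoms. We use type (A3) only for the factors $T_\ell$ with $\ell$ not dividing $D$. By (R3) there are at most $K$ prime powers. Each non-abelian factor has $f_T>1$, so there are at most $\Omega(F) \leqslant K$ of those. The product therefore has at most $2K$ terms.

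Let $u_b$ be the product of the terms which are not $D_b$-atoms. A prime factor of $D$ divides $D_b$ for all but at most one $b$. So a term of type (A1) or (A2) contributes to at most one $u_b$.

Now consider a term $|T|$ of type (A3). As $f_T$ divides $D$, we can write $f_T=e_0e_1\cdots e_c$, where $e_0$ divides $12(g_0-1)$ and $e_b$ divides $n_b$. If $e_b=1$ then $f_T$ divides $D_b$, and $|T|$ is a $D_b$-atom. So this term contributes to at most $\Omega(f_T)$ of the $u_b$. By Claim 9 it is at most $H^{16}$, and $\sum_T\Omega(f_T)=\Omega(F) \leqslant K$. Altogether,
$$u_1\cdots u_c \leqslant |G|\,H^{16K} \leqslant H^{17K}.$$
We may therefore fix $b$ with $u_b \leqslant H^{17k^2}$.

By \eqref{faces}, we can write
$$m-6=Bv \quad \mbox{ and } \quad F=F'f,$$
where $B$ and $F'$ divide $D_b$, and $v$ and $f$ divide $n_b$. The integer $A_0=|G|/u_b$ is a product of at most $2K$ $D_b$-atoms, and it divides $|G|=F'fm$. Hence $A=A_0/\gcd(A_0,F')$ divides $fm$. By Claim 10,
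$$A \geqslant \frac{A_0}{F}=\frac{m}{u_b} \geqslant z^{k^4/4}H^{-17k^2}>6H^4,$$
because $H=z^{O(k)}$. So $A \in \mathcal{A}(D_b)$, and \eqref{list} holds for $x=m$ with $(\alpha,\beta)=(0,6)$. Thus $m \in \mathcal{L}(D_b)$.

By Claim 10, some marked prime $q>y$ of the $b$-th coding divides $\Psi(m)$. This contradicts (R4), and Theorem \ref{t2} is proved.

\section{Proof of Corollary \ref{c1}} \label{p3}

(1) The cases $\lambda \leqslant 8$ and $\lambda>84$ follow from the classical bounds. For $8<\lambda \leqslant 84$, apply Theorem \ref{t2} with $\varepsilon=\lambda-8$.

Suppose $12<\lambda \leqslant 84$. The signature $(0;2,3,m)$ has $2/\mu=12m/(m-6)$, which tends to $12$. So, by Subsection \ref{fuchs}, the signatures with $2/\mu \geqslant \lambda$ form a finite set $\Sigma$ of sparse signatures. Apply Theorem \ref{t1} to this set, with $\sigma=(0;2,3,7)$.

\s

(2) The function $a(g)=8(g+1)$ has the required property for $\rho=21/2$. Suppose that some $a(g)$ has it for $\rho<21/2$, and choose a rational $\varepsilon>0$ with $(8+\varepsilon)\rho<84$. Then $a(g)>(8+\varepsilon)(g-1)$ in case (1) of Theorem \ref{t2}, while $a(g)<(8+\varepsilon)(g-1)$ in case (2). So the exact cover problem lies in BPP, and $\mathrm{NP}\subseteq\mathrm{BPP}$.

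\s

(3) The set $\Sigma$ of signatures with $\mu=2/\lambda$ is finite and non-empty. As $2/\lambda<1/2$, its members have $h=0$ and $l \leqslant 4$. A member with four even periods would be of the form $(0;2,2,2,2j+2)$ with $j \geqslant 1$, and then $\lambda=4+4/j$, which has been excluded. Hence all the members of $\Sigma$ are sparse, and Theorem \ref{t1} applies. This establishes Corollary \ref{c1}.

\s

\begin{rema}
Three questions remain open. We do not know whether the set of Hurwitz genera belongs to NP, nor whether the reduction in Theorem \ref{t2} can be made deterministic. Also, statement (3) of Corollary \ref{c1} says nothing about the values $\lambda=4+4/j$, which include $5$, $6$ and $8$. For these values Theorem \ref{t1} applies to each sparse signature, but not to the signature $(0;2,2,2,2j+2)$.
\end{rema}

\end{document}
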